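\documentclass[aps,prd,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Tensor-to-Scalar Ratio in Eddington-inspired Born-Infeld Inflation:\\
Second-Order Formula and Exact Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tensor-to-scalar ratio $r$ of scalar-field inflation in
Eddington-inspired Born-Infeld gravity for a general potential and any coupling $\kappa>0$.
At the attractor stage we obtain the power spectra to two orders beyond the leading slow-roll result,
uniformly in $\kappa$.
The complete first correction to $r$ has the opposite sign to the published one.
Without the slow-roll approximation, we prove that the frozen vacuum tensor spectrum
never exceeds the de Sitter value set by the initial auxiliary Hubble rate.
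This gives the sharp bound $\kappa r<2/(3\pi^2A_s)$ for every non-negative potential,
where $A_s$ is the scalar amplitude.
For the massive field with a standard thermal history, $r$ is also bounded from below.
We find $n_s<0.966$ for every allowed $\kappa$, and the present CMB data require
$r\gtrsim5\times10^{-11}$ and $\kappa\lesssim6\times10^{17}$ in Planck units.
\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}
%=====================================================================
Eddington-inspired Born-Infeld (EiBI) gravity \cite{BF} is a Palatini theory
which departs from general relativity (GR) only inside matter.
With a scalar field and no cosmological constant, its action reads
\be\label{action}
S=\frac1\kappa\int d^4x\Big[\sqrt{-|g_{\mu\nu}+\kappa R_{\mu\nu}(\Gamma)|}-\sqrt{-|g_{\mu\nu}|}\Big]
+\int d^4x\sqrt{-|g_{\mu\nu}|}\Big[-\frac12g^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi-V(\varphi)\Big].
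\ee
We set $8\pi G=1$, and take $\kappa>0$ and $V\geq0$.
(See Ref.~\cite{review} for a review.)

Inflation with $V=m^2\varphi^2/2$ was introduced in this theory in Ref.~\cite{CKM}.
The Universe starts near a maximal pressure state (MPS) and later settles on a slow-roll attractor.
Using the tensor spectrum of Ref.~\cite{CK}, Cho and Singh \cite{CS1} found for weak coupling
\be\label{old}
P_{\cal R}\approx\Big(1-\frac43\kappa m^2\Big)P_{\cal R}^{\rm GR},\qquad
r\approx\Big(1-\frac12\kappa m^2\varphi_*^2+\frac43\kappa m^2\Big)r^{\rm GR},
\ee
where $\varphi_*$ is the field value at horizon exit.
Modes produced near the MPS were treated in Ref.~\cite{CS2}.
For strong coupling, Ref.~\cite{CS3} obtained
$r\approx r^{\rm GR}[1+8/(3\varphi_*^2)]/(1+\kappa m^2\varphi_*^2/2)$
and concluded that $r$ can be made almost zero.
Cho and Gong \cite{CG} showed that the scalar index $n_s$ is modified only at second order in slow roll.

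A second line of work rewrites such theories as GR with modified matter \cite{DS}.
For scalar fields the map was constructed in Ref.~\cite{AOOR}, which includes the EiBI case.
Extending the study of Palatini $R^2$ gravity \cite{EERW},
Annala and R\"as\"anen \cite{AR} derived the inflationary observables
for any non-degenerate action built from the symmetric Ricci tensor.
Applied to Eq.~\eqref{action}, their formulae give the flattened potential $V/(1+\kappa V)$ and
\be\label{LO}
P_{\cal R}\approx P_{\cal R}^{\rm GR},\qquad r\approx\frac{r^{\rm GR}}{1+\kappa V}.
\ee
This holds for a general potential, but only at leading order in slow roll,
since the action is truncated at first order in the kinetic term.

In this paper we go beyond these results in three ways.
First, we compute the next two orders of Eq.~\eqref{LO} for all $V$ and $\kappa$.
We shall see that the coefficients $\mp4/3$ in Eq.~\eqref{old},
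and their strong-coupling counterparts, miss terms of the same order which reverse their signs.
Second, Eq.~\eqref{LO} suggests that the tensor spectrum saturates at $2/(3\pi^2\kappa)$.
We prove that this is an exact upper bound, valid however strongly slow roll is violated.
Third, we show that in the massive model the observed $n_s$ prevents $r$ from being arbitrarily small.

%=====================================================================
\section{Field equations}
%=====================================================================
We begin with the bimetric form of the action \eqref{action} \cite{DS,CS1},
\be\label{bimetric}
S=\frac12\int d^4x\sqrt{-q}\Big[R(q)-\frac2\kappa\Big]
+\frac1{2\kappa}\int d^4x\Big(\sqrt{-q}\,q^{\mu\nu}g_{\mu\nu}-2\sqrt{-g}\Big)+S_{\rm M}[g,\varphi],
\ee
where $q_{\mu\nu}$ is the auxiliary metric and $S_{\rm M}$ is the scalar-field action.
Following Ref.~\cite{AOOR} we eliminate $g_{\mu\nu}$,
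but we use variables in which the result factorizes,
\be
U\equiv1+\kappa V,\qquad
y\equiv-\frac{\kappa}{2U}g^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi,\qquad
X\equiv-\frac12q^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi .
\ee
The equation for $g_{\mu\nu}$ is algebraic,
\be
\frac{\sqrt{-q}}{\sqrt{-g}}\,q^{\mu\nu}=g^{\mu\nu}-\kappa T^{\mu\nu}
=U(1-y)g^{\mu\nu}-\kappa\,\partial^\mu\varphi\,\partial^\nu\varphi .
\ee
Relative to $g^{\mu\nu}$, the right-hand side has the eigenvalue $U(1+y)$ once and $U(1-y)$ three times.
Its determinant gives $\sqrt{-q}/\sqrt{-g}=U^2/F$, and its inverse gives
\be\label{disformal}
q_{\mu\nu}=U\sqrt{1-y^2}\left[g_{\mu\nu}+\frac{\kappa\,\partial_\mu\varphi\partial_\nu\varphi}{U(1+y)}\right],
\qquad \kappa X=y(1+y)F .
\ee
Here and below,
\be
F(y)\equiv(1-y)^{-3/2}(1+y)^{-1/2},\qquad G(y)\equiv(1-2y)F(y),
\ee
and we shall use
\be\label{derivs}
\frac{d\ln F}{dy}=y\,\frac{d\ln X}{dy}=\frac{1+2y}{1-y^2},\qquad
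\frac{dG}{dy}=-\frac{1+2y^2}{1-y^2}F .
\ee
Thus $y\mapsto X$ is one-to-one from $[0,1)$ onto $[0,\infty)$, and $G\leq1$ on this range.
The MPS is the limit $y\to1$.
Inserting $q^{\mu\nu}g_{\mu\nu}=(4-2y)F/U$ into Eq.~\eqref{bimetric}, we get
\be\label{kaction}
S=\int d^4x\sqrt{-q}\Big[\frac12R(q)+P\Big],\qquad
P(\varphi,X)=\frac1\kappa\left[\frac{F(y(X))}{U(\varphi)}-1\right].
\ee
This is a k-inflation action \cite{GM}, and no approximation has been made.
From Eq.~\eqref{derivs} we have $XP_X=yF/(\kappa U)$.
The energy density $\rho_q=2XP_X-P$ and the speed of sound are then
\be\label{rhocs}
\rho_q=\frac1\kappa\Big(1-\frac GU\Big),\qquad
c_s^2=-\frac{dF/dy}{dG/dy}=\frac{1+2y}{1+2y^2}.
\ee

For the background we take
\be
ds_g^2=-dt^2+a^2d\vec x^2,\qquad ds_q^2=b^2(-d\tau^2+d\vec x^2),
\ee
and write $\hat{}\equiv d/dt$ and $H\equiv\hat a/a$. Equation~\eqref{disformal} gives
\be\label{ab}
b^2=U\sqrt{1-y^2}\,a^2,\qquad d\tau=\frac{dt}{a\sqrt z},\qquad z\equiv\frac{1+y}{1-y}.
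\ee
In terms of $z$, one has $c_s^{-2}=(3z^2-2z+3)/[(z+1)(3z-1)]$,
which agrees with the kinetic coefficient $f_1/a^2$ of Ref.~\cite{CS3}.

We use $N\equiv\ln b$ as the time variable, and denote $d/dN$ by a subscript.
The auxiliary Hubble rate is $H_q\equiv b^{-2}db/d\tau>0$, with
$\epsilon_1\equiv-(\ln H_q)_N$ and $\epsilon_{n+1}\equiv(\ln|\epsilon_n|)_N$.
The Einstein equations for $q_{\mu\nu}$ give
\be\label{friedmann}
3\kappa H_q^2=1-\frac GU,\qquad
\epsilon_1=\frac{3yF}{U-G}\geq0,\qquad
\Big(\frac GU\Big)_N=\frac{6yF}{U}\geq0 .
\ee
In particular, the condition $G>0$ is preserved in time.
It is equivalent to $y<1/2$, or to $\hat\varphi^2<V+1/\kappa$.

We now turn to the perturbations.
In the gauge $\delta\varphi=0$ we write $q_{ij}=b^2e^{2\zeta}(e^h)_{ij}$,
with $h_{ij}$ transverse and traceless.
For an action of the form \eqref{kaction}, the fractional perturbation of the lapse is $\zeta_N$,
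and the second-order action is \cite{GM,CHKS}
\be\label{S2}
S^{(2)}=\int d\tau\,d^3x\;b^2\left\{\frac{\epsilon_1}{c_s^2}\Big[(\partial_\tau\zeta)^2-c_s^2(\partial_l\zeta)^2\Big]
+\frac18\Big[(\partial_\tau h_{ij})^2-(\partial_lh_{ij})^2\Big]\right\}.
\ee
The observables refer to $g_{\mu\nu}$.
In this gauge Eq.~\eqref{disformal} gives $g_{ij}=q_{ij}/(U\sqrt{1-y^2})$ with $U$ unperturbed,
so the two metrics share the same $h_{ij}$.
Using $\delta X/X=-2\zeta_N$ and Eq.~\eqref{derivs},
the comoving curvature of $g_{\mu\nu}$ is
\be\label{R}
{\cal R}=-\zeta-\frac{y\,\delta y}{2(1-y^2)}=-\zeta+\frac{y^2}{1+2y}\,\zeta_N .
\ee
Therefore $P_{\cal R}=P_\zeta$ once the mode has frozen.
This is an explicit instance of the disformal invariance discussed in Refs.~\cite{CGNV,MW}.

%=====================================================================
\section{Expansion at Attractor Stage}
%=====================================================================
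In this section we express the coefficients of the action \eqref{S2} in terms of the potential.
With $\partial\equiv-(V_\varphi/V)\,d/d\varphi$, we define the slow-roll parameters
\be
v_1\equiv\frac12\Big(\frac{V_\varphi}{V}\Big)^2,\qquad v_{n+1}\equiv\partial\ln|v_n|,\qquad
A\equiv\frac{v_1}{1+\kappa V},\qquad B\equiv\frac{\kappa V\,v_1}{1+\kappa V}.
\ee
They satisfy
\be\label{flow}
A+B=v_1,\qquad \partial A=A(v_2+2B),\qquad \partial B=B(v_2-2A).
\ee
We count every $v_n$ as first order.
Since $0\leq A,B\leq v_1$, a series in $A$, $B$ and $v_n$ is uniform in $\kappa$.
GR corresponds to $A=v_1$ and $B=0$.

Let us also introduce
\be\label{defs}
\mu\equiv-\frac{V}{V_\varphi}\varphi_N,\qquad \sigma\equiv\frac{y_N}{y},\qquad
D\equiv1+\frac AB(1-G),\qquad W\equiv1+\frac{1+2y^2}{6(1-y^2)}\,\sigma ,
\ee
so that $d/dN=\mu\,\partial$ and $U_N/U=-2B\mu$.
The three equations \eqref{friedmann} and the identity $\varphi_N^2=2X/H_q^2$ become
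\be\label{exact1}
3H_q^2=\frac VU D,\qquad \frac{\epsilon_1}{A}=\frac{3y}{B}\frac FD,\qquad
(1-2y)B\mu=3yW,\qquad B\mu^2=\frac{3y(1+y)F}{D}.
\ee
The last two can be combined into
\be\label{exact2}
\mu=\frac{(1+y)G}{DW},\qquad
L\equiv\ln\frac{3y}{B}=\ln\big[(1+y)(1-2y)^2F\big]-\ln D-2\ln W .
\ee
These relations are exact.
The attractor is their iterative solution starting from $\mu=1$ and $y=B/3$.
For the iteration we need, up to ${\cal O}(y^3)$,
\be
\ln F=y+y^2,\quad 1-G=y+\frac{y^2}2,\quad
\ln\big[(1+y)(1-2y)^2F\big]=-2y-\frac72y^2,\quad \ln c_s=y-2y^2 .
\ee

At first order we have $\ln D=A/3$ and $\sigma^{(1)}=\partial\ln B=v_2-2A$.
Then Eq.~\eqref{exact2} gives
\be\label{first}
\mu\approx1-\frac{v_2}6,\qquad L^{(1)}=\frac13(A-2B-v_2).
\ee
At second order we insert $y\approx(B/3)(1+L^{(1)})$ and $\sigma=\mu\,\partial(\ln B+L)$, and get
\begin{align}
(\ln D)^{(2)}&=\frac A3\Big(L^{(1)}+\frac B6\Big)-\frac{A^2}{18},\qquad
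\sigma^{(2)}=-\frac{v_2}{6}\sigma^{(1)}+\partial L^{(1)},\nn\\
L^{(2)}&=-\frac23BL^{(1)}-\frac7{18}B^2-(\ln D)^{(2)}-\frac13\sigma^{(2)}+\frac1{36}\big(\sigma^{(1)}\big)^2 .
\end{align}
The remaining quantities follow from $\ln(\epsilon_1/A)=L+\ln F-\ln D$
and from acting with $\mu\,\partial$.
The results are collected in Table~\ref{tab}, where $s\equiv(\ln c_s)_N$.
Note that $s$ begins at second order.

\begin{table}[h]
\caption{Attractor solution. Each quantity is its first-order part
plus the second-order monomials with the listed coefficients.}\label{tab}
\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|c|ccccccc}
\hline\hline
 & first order & $A^2$ & $AB$ & $B^2$ & $Av_2$ & $Bv_2$ & $v_2^2$ & $v_2v_3$\\ \hline
$\ln D$ & $A/3$ & $1/18$ & $-1/6$ & $0$ & $-1/9$ & $0$ & $0$ & $0$\\
$\sigma$ & $v_2-2A$ & $0$ & $2$ & $0$ & $2/3$ & $-2/3$ & $-1/6$ & $-1/3$\\
$L$ & $(A-2B-v_2)/3$ & $1/18$ & $-13/18$ & $1/18$ & $-2/9$ & $4/9$ & $1/12$ & $1/9$\\
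$\ln(\epsilon_1/A)$ & $-(B+v_2)/3$ & $0$ & $-4/9$ & $-1/18$ & $-1/9$ & $1/3$ & $1/12$ & $1/9$\\
$\epsilon_2$ & $v_2+2B$ & $0$ & $2/3$ & $0$ & $0$ & $-2/3$ & $-1/6$ & $-1/3$\\
$\epsilon_2\epsilon_3$ & $0$ & $0$ & $-4$ & $0$ & $0$ & $2$ & $0$ & $1$\\
$\ln c_s$ & $B/3$ & $0$ & $1/9$ & $-4/9$ & $0$ & $-1/9$ & $0$ & $0$\\
$s$ & $0$ & $0$ & $-2/3$ & $0$ & $0$ & $1/3$ & $0$ & $0$\\
\hline\hline
\end{tabular}
\end{table}

The table passes two checks.
Its entries satisfy the exact identity $\epsilon_2=2\epsilon_1+(\sigma+6y)/(1-2y)$,
which follows from Eq.~\eqref{friedmann}.
For $B=0$, the row for $\epsilon_1$ reproduces the GR expansion of Ref.~\cite{LPB}.

%=====================================================================
\section{Power Spectrum}
%=====================================================================
For $c_s=1$, the Bunch-Davies spectra of the action \eqref{S2} are known to second order \cite{SG,LLMS}.
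They are $P_{\rm T}=(2H_q^2/\pi^2)e^{b_{\rm T}}$ and
$P_{\cal R}=H_q^2e^{b_{\rm S}}/(8\pi^2\epsilon_1)$, with
\begin{align}
b_{\rm T}&=-2(C+1)\epsilon_1+\Big(\frac{\pi^2}2-2C-7\Big)\epsilon_1^2
+\Big(\frac{\pi^2}{12}-C^2-2C-2\Big)\epsilon_1\epsilon_2,\\
b_{\rm T}-b_{\rm S}&=C\epsilon_2+\Big(C+5-\frac{\pi^2}2\Big)\epsilon_1\epsilon_2
+\Big(1-\frac{\pi^2}8\Big)\epsilon_2^2+\Big(\frac{C^2}2-\frac{\pi^2}{24}\Big)\epsilon_2\epsilon_3 .
\end{align}
Here $C\equiv\gamma_{\rm E}+\ln2-2\approx-0.7296$, and all quantities are evaluated at $k=bH_q$.
The tensor formula applies to our case as it stands.

The speed of sound modifies the scalar formula as follows
(see Refs.~\cite{CHKS,MRV} for general k-inflation).
A constant $c_s$ multiplies $P_{\cal R}$ by $1/c_s$ and moves the evaluation point to $c_sk=bH_q$.
Since $s$ is of second order, the variation of $c_s$ enters only through a term linear in $s$,
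whose coefficient can be found with $\epsilon_n\to0$.
In the time $d\tilde\tau=c_sd\tau$, the mode is then a Hankel function of index $\nu=3/2+s/2$,
and $-k\tilde\tau=1+s$ at the crossing.
The spectrum acquires the factor
\be
\left[2^{\nu-3/2}\frac{\Gamma(\nu)}{\Gamma(3/2)}\right]^2(-k\tilde\tau)^{1-2\nu}\approx1-(C+2)s .
\ee
Finally, the point $c_sk=bH_q$ lies $\Delta N\approx\ln c_s$ after $k=bH_q$.
Referring everything to the latter, we have up to third-order terms
\begin{align}
\ln\frac{24\pi^2v_1P_{\cal R}}{V}&=\ln D-\ln\frac{\epsilon_1}A+b_{\rm S}
-(1+2\epsilon_1+\epsilon_2)\ln c_s-(C+2)s,\label{PRgen}\\
\ln\frac{r}{16A}&=\ln\frac{\epsilon_1}A+b_{\rm T}-b_{\rm S}
+(1+2\epsilon_1+\epsilon_2)\ln c_s+(C+2)s .\label{rgen}
\end{align}

As in Eqs.~\eqref{old} and \eqref{LO},
we compare with GR for the same potential and the same $\varphi_*$.
We insert Table~\ref{tab} into Eqs.~\eqref{PRgen} and \eqref{rgen},
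and subtract the same expressions with $(A,B)$ replaced by $(A+B,0)$.
The scalar spectrum becomes
\be\label{PR}
\ln\frac{P_{\cal R}}{P_{\cal R}^{\rm GR}}
=\frac53B+\Big(\frac{25}{18}-\frac43C\Big)AB+\Big(\frac{25}9+2C\Big)B^2
+\Big(\frac{10}9+\frac83C\Big)Bv_2+{\cal O}(v^3),
\ee
and the tensor-to-scalar ratio becomes
\begin{align}\label{r}
r=\frac{r^{\rm GR}}{1+\kappa V}\exp\bigg[\,&2CB+\Big(9+2C-2C^2-\frac{5\pi^2}6\Big)AB
+\Big(\frac{25}6-\frac{\pi^2}2\Big)B^2\nn\\
&+\Big(C^2-\frac43C+\frac13-\frac{\pi^2}{12}\Big)Bv_2+{\cal O}(v^3)\bigg].
\end{align}
The four coefficients are $-1.459$, $-1.749$, $-0.768$ and $1.016$.
The GR value to the same order is
\be
\ln\frac{r^{\rm GR}}{16v_1}=\Big(C-\frac13\Big)v_2+\Big(C+\frac{44}9-\frac{\pi^2}2\Big)v_1v_2
+\Big(\frac{13}{12}-\frac C6-\frac{\pi^2}8\Big)v_2^2
+\Big(\frac{C^2}2-\frac C3+\frac19-\frac{\pi^2}{24}\Big)v_2v_3 .
\ee
For the spectral index we use
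$d/d\ln k=\mu(1-\epsilon_1)^{-1}\partial\approx(1+A-v_2/6)\,\partial$
and $\partial\ln(V/v_1)=-2v_1-v_2$, which give
\be\label{ns}
n_s-n_s^{\rm GR}\approx B(2v_1+v_2)+\frac53\,\partial B=\frac23B\,(4v_2+3B-2A).
\ee

An exact solution provides a test.
Take an exponential potential in the limit $\kappa V\to\infty$, so that $A=v_2=0$ and $D=1$.
Equation~\eqref{exact2} is solved by a constant $y$ with $B=3y/[(1+y)(1-2y)^2F]$.
The auxiliary metric is de Sitter, $c_s$ and $\epsilon_2=6y/(1-2y)$ are constant,
and the scalar mode is a Hankel function of index $\nu=3/[2(1-2y)]$.
Since $r^{\rm GR}=16v_1$ for this potential, we get
\be
\frac{(1+\kappa V)\,r}{r^{\rm GR}}=\frac{(1-2y)^2}{(1-y)^3}\,c_s^{2\nu-2}
\left[2^{\nu-3/2}\frac{\Gamma(\nu)}{\Gamma(3/2)}\right]^{-2},\qquad n_s-1=3-2\nu .
\ee
Here $\nu-3/2=B+{\cal O}(B^3)$.
The logarithm of the ratio is $2CB+(25/6-\pi^2/2)B^2+\cdots$, in agreement with Eq.~\eqref{r}.
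Comparison with $n_s^{\rm GR}-1=-2v_1/(1-v_1)$ gives the shift $2B^2$,
in agreement with Eq.~\eqref{ns}.

Now let us consider the massive field, for which $v_2=v_3=2v_1=4/\varphi_*^2$
and $B=\kappa m^2/(1+\kappa m^2\varphi_*^2/2)$.
For weak coupling, Eq.~\eqref{old} is replaced by
\be\label{new}
P_{\cal R}\approx\Big(1+\frac53\kappa m^2\Big)P_{\cal R}^{\rm GR},\qquad
r\approx\Big(1-\frac12\kappa m^2\varphi_*^2-1.459\,\kappa m^2\Big)r^{\rm GR}.
\ee
For strong coupling, the factor $1+8/(3\varphi_*^2)$ of Ref.~\cite{CS3}
is replaced by $1-2.919/\varphi_*^2$.

The origin of the difference can be identified.
In both limits, the scalar correction of Refs.~\cite{CS1,CS3} equals $1-4B/3$.
It multiplies $H^4/(4\pi^2\hat\varphi^2)$, which was evaluated there on the GR background.
However, Eqs.~\eqref{ab} and \eqref{exact1} give
$d\ln a/dN\approx1+B$ and $\hat N\approx\sqrt{V/3}\,(1+A/6-B/3)$.
Since $\mu$ does not depend on $\kappa$ at first order, we have at fixed $\varphi$
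\be
H\approx\Big(1+\frac B2\Big)H^{\rm GR},\qquad
\hat\varphi\approx\Big(1-\frac B2\Big)\hat\varphi^{\rm GR}.
\ee
The background thus supplies a further factor $1+3B$, and $-4/3+3=5/3$ reproduces Eq.~\eqref{PR}.
The tensor spectrum also contains a factor $1+(2C+5/3)B$ which was not kept before.
The choice of horizon plays no role at this order:
since $aH\approx(1+2B/3)\,bH_q$, defining $\varphi_*$ by $k=aH$ changes only the second-order terms.

%=====================================================================
\section{Bounds on Tensor-to-Scalar Ratio}
%=====================================================================
\subsection{Upper bound for general potential}

We now drop the slow-roll approximation.
The potential may have steps or oscillations, and inflation may be interrupted.
In such cases the formula $P_{\rm T}\approx2H_q^2/\pi^2$ fails.
Gravitons are produced inside the horizon, and a mode may cross the horizon several times.
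A bound on $H_q$ therefore does not by itself bound the spectrum,
and we have to work with the mode equation.

Let $x\equiv k/(bH_q)>0$, and let a dot denote $k^{-1}d/d\tau$.
From Eq.~\eqref{S2}, the tensor mode obeys exactly
\be\label{mode}
\ddot h+\frac2x\dot h+h=0,\qquad \dot x=\epsilon_1-1 .
\ee
We normalize it so that $P_{\rm T}=2|h|^2/\pi^2$,
and impose the Bunch-Davies data at a time $\tau_i$,
\be\label{BD}
h=H_{q,i}(1-ix_i),\qquad \dot h=-H_{q,i}\,x_i .
\ee
These data have the canonical Wronskian ${\rm Im}(h^*\dot h)=-k^2/b^2$ on any background,
and reduce to the positive-frequency plane wave for $x_i\to\infty$.

Fix any later time $\tau_f$, and let $(\alpha,\beta)$ be the real solution of the adjoint system
\be
\dot\alpha=\beta,\qquad \dot\beta=-\alpha+\frac2x\beta,\qquad (\alpha,\beta)\big|_{\tau_f}=(1,0).
\ee
By Eq.~\eqref{mode}, the combination $\alpha h+\beta\dot h$ is constant.
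Evaluating it at $\tau_f$ and at $\tau_i$, we get
\be\label{hI}
|h(\tau_f)|^2=H_{q,i}^2\,I(\tau_i),\qquad I\equiv(\alpha-x\beta)^2+x^2\alpha^2 .
\ee
The derivative of $\alpha-x\beta$ is $x\alpha-\epsilon_1\beta$,
and that of $x\alpha$ is $-(\alpha-x\beta)+\epsilon_1\alpha$. Hence
\be
\dot I=2\epsilon_1\big[x(\alpha^2+\beta^2)-\alpha\beta\big],\qquad
I-\alpha^2=x\big[x(\alpha^2+\beta^2)-2\alpha\beta\big].
\ee
The function $I$ need not be monotonic, but $\Phi\equiv\max(I,\alpha^2)$ is.
To see this, recall from Eq.~\eqref{friedmann} that $\epsilon_1\geq0$, and consider two cases.
\begin{itemize}
\item Where $I\geq\alpha^2$, we have $2\alpha\beta\leq x(\alpha^2+\beta^2)$,
so $\dot I\geq\epsilon_1x(\alpha^2+\beta^2)\geq0$.
\item Where $I\leq\alpha^2$, the derivative of $\alpha^2$ is
$2\alpha\beta\geq x(\alpha^2+\beta^2)\geq0$.
\end{itemize}
As the maximum of two continuously differentiable functions, $\Phi$ is absolutely continuous.
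Its derivative is non-negative wherever it exists, so $\Phi$ never decreases.
It follows that $I(\tau_i)\leq\Phi(\tau_i)\leq\Phi(\tau_f)=1+x_f^2$.
With Eq.~\eqref{hI}, we obtain for every $k$ and every $\tau\geq\tau_i$
\be\label{comparison}
P_{\rm T}(k,\tau)\leq\frac{2H_{q,i}^2}{\pi^2}\left(1+\frac{k^2}{b^2H_q^2}\right).
\ee
Equality holds in de Sitter space.
The proof used only $H_q>0$ and $\epsilon_1\geq0$,
so it applies equally to free gravitons in any flat expanding universe in GR
which obeys the null energy condition.

The special property of EiBI gravity is that $H_q$ is bounded.
Suppose that $\hat\varphi^2<V+1/\kappa$ at $\tau_i$.
This is weaker than the usual condition $\hat\varphi^2<V$ for inflation,
and it is needed only at that instant.
Then $G>0$, and Eq.~\eqref{friedmann} gives $3\kappa H_{q,i}^2<1$.
For super-horizon modes ($x\to0$) we arrive at
\be\label{ceiling}
P_{\rm T}<\frac{2}{3\pi^2\kappa},\qquad
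\kappa\,r<\frac{2}{3\pi^2A_s}\approx3.2\times10^7,
\ee
for every potential $V\geq0$.
Here $A_s\approx2.1\times10^{-9}$ is the observed value of $P_{\cal R}$ \cite{Planck}.
The constant cannot be lowered, since for a nearly constant potential
$P_{\rm T}\to2V/[3\pi^2(1+\kappa V)]$, which approaches it as $\kappa V\to\infty$.

Trajectories coming from the MPS have $y>1/2$ at first, but they are covered as well.
Let $E\equiv3\kappa H_q^2-1=(2y-1)F/U$.
Since $2y-1\leq y$, Eq.~\eqref{friedmann} gives
\be
E_N\leq-6E,\qquad \epsilon_1(1+E)\geq3E .
\ee
Thus $E\leq1/2$ whenever $b$ accelerates ($\epsilon_1\leq1$),
and $E\leq e^{-6n}/2$ after $n$ more $e$-foldings.
If the vacuum is imposed at that later time,
Eq.~\eqref{ceiling} holds with an extra factor $1+e^{-6n}/2$, whatever the value of $\hat\varphi$.
For a non-vacuum mode $c_1h+c_2h^*$,
such as those responsible for the low-$k$ rise in Refs.~\cite{CK,CS2},
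the bound is multiplied by $(|c_1|+|c_2|)^2$.

\subsection{Lower bound for massive field}

We return to $V=m^2\varphi^2/2$.
A large $\kappa$ lowers $H_q$, which reduces the number of $e$-foldings after horizon exit
and makes the spectrum redder.
The same effect is known in Palatini $R^2$ inflation \cite{GL,LM}.
To turn it into a bound, we must count $e$-foldings up to $|\varphi|=1$,
where slow roll has failed.
We first show that $\mu<1$ along the whole way.

From $2v_1\mu^2=2X/H_q^2$ and $(\ln X)_N=6c_s^2(W-1)$,
together with Eq.~\eqref{exact2}, we have exactly
\be
(\ln\mu^2)_N=6c_s^2\left[\frac{(1+y)G}{D\mu}-1\right]+2\epsilon_1-\mu v_2 .
\ee
At $\mu=1$, Eqs.~\eqref{defs} and \eqref{exact1} bring this into the form
\be\label{barrier}
2\mu_N=-\frac{6c_s^2}{D}\big[1-(1+y)G\big]
-\frac{6}{\kappa VD}\big[c_s^2(1-G)-yF\big]-v_2 .
\ee
Both square brackets are non-negative for $0\leq y\leq1/2$, because
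\be
1-(1+y)^2G^2=\frac{y^2(3-5y)}{(1-y)^3},\qquad
c_s^2(1-G)-yF\geq\frac{y^2(1-y)(1-2y)}{1+2y^2}F .
\ee
In the second relation we used $1/F=(1-y)\sqrt{1-y^2}\geq(1-y)(1-y^2)$.
The condition $y<1/2$ is preserved in time and $v_2>0$,
so $\mu$ cannot reach $1$ from below.
It starts below $1$ by Eq.~\eqref{first}.
Since $(\varphi^2)_N=-4\mu$, we get for every $\kappa$
\be\label{efolds}
\varphi_*^2-1\leq4\ln\frac{b_e}{b_*},
\ee
where the subscript $e$ denotes the moment when $|\varphi|$ first reaches $1$.

Next we bound $b_e/b_*$ from above, following Refs.~\cite{LL,DH}.
We assume a standard thermal history in the following sense.
(i) The ratio $P/\rho_q$, averaged over $N$ from the moment $e$
to the start of the ordinary radiation era ($\kappa\rho\ll1$, $b=a$), does not exceed $1/3$.
(ii) Entropy is conserved afterwards, with $g_{\rm th}=106.75$ initial degrees of freedom.
Then
\be
b_e^4\rho_{q,e}\leq\frac{\pi^2}{30}\Big(\frac{43}{11}\Big)^{4/3}g_{\rm th}^{-1/3}(a_0T_0)^4\equiv K,
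\qquad\mbox{so}\qquad
\Big(\frac{b_e}{b_*}\Big)^4\leq\frac{K}{k^4}\,\frac{H_{q,*}^2}{3}\,\frac{\rho_{q,*}}{\rho_{q,e}},
\ee
where $T_0$ is the present CMB temperature and we used $k=b_*H_{q,*}$.
Since $G\leq1$, Eq.~\eqref{rhocs} gives $\rho_{q,e}\geq V_e/U_e$.
At horizon exit we have $H_{q,*}^2\approx\pi^2A_sr/2$, $\rho_{q,*}\approx V_*/U_*$
and $r\approx32/(U_*\varphi_*^2)$, so that
\be
\frac{\rho_{q,*}}{\rho_{q,e}}\lesssim\frac{\kappa V_*+\varphi_*^2}{U_*}
\lesssim1+\frac{r\varphi_*^4}{32}.
\ee
For $k/a_0=0.05\,{\rm Mpc}^{-1}$ one has $\ln(a_0T_0/k)=61.86$, and Eq.~\eqref{efolds} becomes
\be\label{phimax}
\varphi_*^2\lesssim228.1+\ln r+\ln\Big(1+\frac{r\varphi_*^4}{32}\Big).
\ee
The slow-roll corrections at horizon exit are a few percent and appear inside the logarithms.
A different $g_{\rm th}$ adds $\frac13\ln(106.75/g_{\rm th})$ to the right-hand side.
For $r<0.035$ \cite{Balk}, Eq.~\eqref{phimax} implies $\varphi_*^2<229$,
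and thus $\varphi_*^4/32<1640$.

The $B=0$ limit of Eq.~\eqref{PRgen} gives $n_s^{\rm GR}-1\approx-4v_1-(14/3+8C)v_1^2$.
Adding Eq.~\eqref{ns}, with $f\equiv\kappa V_*/U_*<1$, we get
\be
\frac{8}{1-n_s}=\varphi_*^2-\frac73-4C+\frac{f(6+5f)}{3}+{\cal O}(\varphi_*^{-2})
\lesssim\varphi_*^2+4.3 .
\ee
We combine this with Eq.~\eqref{phimax},
and round the constant $232.4$ upward to allow for the higher-order terms. The result is
\be\label{floor}
r\,(1+1640\,r)\gtrsim\exp\Big(\frac{8}{1-n_s}-233\Big).
\ee

With $r<0.035$, Eq.~\eqref{floor} requires $n_s<0.966$ regardless of $\kappa$.
The combined Planck, ACT, SPT and BICEP/Keck data give $n_s=0.9682\pm0.0032$ \cite{Balk}.
Taking the $2\sigma$ lower limit $n_s>0.9618$ and using Eq.~\eqref{ceiling}, we obtain
\be\label{window}
r\gtrsim5\times10^{-11},\qquad \kappa\lesssim6\times10^{17}.
\ee
These limits are exponentially sensitive to $n_s$.
A shift of $10^{-3}$ in its lower limit moves them by about $2.4$ orders of magnitude.
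When the DESI data are added, $n_s=0.9728\pm0.0029$ \cite{Balk},
and the model lies more than $2.3\sigma$ away for every allowed $\kappa$.

%=====================================================================
\section{Conclusions}
%=====================================================================
We studied the tensor-to-scalar ratio in EiBI inflation
using the exact k-inflation form of the theory.
At the attractor stage, Eqs.~\eqref{PR} and \eqref{r} give $P_{\cal R}$ and $r$
to two orders beyond the leading result, for a general potential and any $\kappa>0$.
They confirm the suppression factor $1/(1+\kappa V)$ found earlier.
The next term, which reaches the percent level for the massive field,
changes sign once the EiBI correction to the background is included.
At fixed $\varphi_*$ the scalar spectrum is larger than in GR,
so the scalar and the tensor corrections both reduce $r$.

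The upper bound \eqref{ceiling} does not rely on slow roll.
It follows from the inequality \eqref{comparison} for the tensor mode
and from the limit on the auxiliary Hubble rate.
No feature in the potential can raise the frozen vacuum tensor spectrum above $2/(3\pi^2\kappa)$.
A detection of vacuum tensor modes with $r\geq10^{-3}$ would therefore
imply $\kappa\lesssim3.2\times10^{10}$, whatever the potential.

For the massive field, $r$ cannot be lowered at will.
With a standard thermal history, the observed spectral index gives the limits \eqref{window}.
Within this model, the limit on $\kappa$ is nearly sixty orders of magnitude below
the astrophysical one, $\kappa\lesssim10^{77}$, quoted in Refs.~\cite{CS1,CS3}.
Unlike the upper bound on $r$, it depends on our assumptions about reheating,
whose dynamics at large $\kappa$ we have not studied.
Under those assumptions, a firm measurement of $n_s>0.966$ would exclude
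the massive model in EiBI gravity for every $\kappa>0$.

\end{document}
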